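\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The exponent in the Nagell--Ljunggren equation]{A short proof of the Bennett--Levin theorem on the Nagell--Ljunggren equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Levin showed that if $\frac{x^n-1}{x-1}=y^q$ in integers with $|x|,|y|,q>1$ and $n>2$, then $n$ is a product of at most three primes. We give a short elementary proof, whose only outside ingredient is the classical theorem of Nagell and Ljunggren. It rests on one application of Runge's method, sharpened by a formula of Rodrigues type.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Nagell--Ljunggren equation}
\begin{equation}\label{NL}
\frac{x^n-1}{x-1}=y^q,\qquad x,y,n,q\in\mathbb Z,\quad |x|,|y|,q>1,\quad n>2,
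\end{equation}
asks when a geometric sum is a perfect power; its history is recounted in \cite{BuMi}. Conjecturally, every solution comes from one of the identities
\begin{equation}\label{sols}
\frac{3^5-1}{3-1}=11^2,\qquad \frac{7^4-1}{7-1}=20^2,\qquad
\frac{18^3-1}{18-1}=\frac{(-19)^3-1}{-19-1}=7^3.
\end{equation}
The equation owes its name to the following result, obtained between 1920 and 1943 by Nagell \cite{Na1,Na2} and Ljunggren \cite{Lj}. It holds for both signs of $x$, and is recorded in this form in \cite[Theorem 1]{Son}.

\begin{proposition}\label{classical}
A solution of \eqref{NL} that is not listed in \eqref{sols} has $q\ne2$, $3\nmid n$ and $4\nmid n$. If it has $q=3$, then $n\equiv5\pmod 6$.
\end{proposition}

Let $\Omega(n)$ and $\omega(n)$ count the prime factors of $n$ with and without multiplicity. Bugeaud and Mih\u{a}ilescu \cite{BM} obtained $\Omega(n)\le4$ for solutions with $x>1$. Our purpose is to give a simpler proof of the sharper result of Bennett and Levin \cite{BL}.

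\begin{theorem}[Bennett and Levin]\label{main}
Every solution of \eqref{NL} has $\omega(n)\le\Omega(n)\le3$.
\end{theorem}

The argument of \cite{BL}, the only earlier one known to us, applies Runge's method three times. Besides the work of Nagell and Ljunggren, it uses the solution of Catalan's conjecture \cite{Mih2}, Bennett's theorem on $|ax^n-by^n|=1$ \cite{Benn}, and lower bounds for $|x|$ that come from linear forms in logarithms and computation \cite{BuMi2,BMR}. The case $(n,q)=(p^5,5)$ survives all of this, and is settled there by a bound of Mih\u{a}ilescu \cite{Mih} from the theory of cyclotomic fields. We use none of these four results. We need only Proposition \ref{classical} and the following estimate, in which $\mathbb Q^*/\mathbb Q^{*q}$ is regarded as a vector space over $\mathbb F_q$.

\begin{theorem}\label{runge}
Let $q\ge5$ be prime, let $h\in\{2,3\}$, and let $1=d_0<d_1<\dots<d_h$ be integers, each dividing the next. Put $r=d_{h-1}$, and assume that $d_h=pr$, where $p\le r$ is a prime other than $3$. If $z$ is an integer with $|z|>1$ and the numbers
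\[
\frac{1-z^{-d_i}}{1-z^{-d_{i-1}}}\qquad(1\le i\le h)
\]
are linearly dependent in $\mathbb Q^*/\mathbb Q^{*q}$, then $|z|\le 4p^2r^2q^{2r}$.
\end{theorem}

From \cite{BL} we take the plan of applying Runge's method to a product of powers of factors of $x^n-1$. We also take the $q$-adic proof that the resulting integer is nonzero, a device that goes back at least to Cassels \cite{Ca}. What we add is a differential operator that deletes a block of terms from the series before it is truncated. This is the mechanism of Rodrigues' formula, long familiar in Pad\'e approximation (see \cite{BMO} for an account of the binomial case). For fixed $q$ and $d_i=p^i$, it lowers the bound on $\log|z|$ from the $O(p^3)$ of \cite{BL} to $O(p^2)$, which is what the exponent $n=p^5$ requires.

\section{Preliminaries}

Let $(x,y,n,q)$ be a solution of \eqref{NL}. Write $n=p_1\cdots p_m$ with primes $p_1\le\dots\le p_m$, and define $X_m=x$ and $X_{i-1}=X_i^{p_i}$, so that $X_0=x^n$. Then
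\[
y^q=A_1\cdots A_m,\qquad\text{where}\quad
A_i=\frac{X_{i-1}-1}{X_i-1}=1+X_i+\dots+X_i^{p_i-1}.
\]
The following description of these factors is well known (compare \cite{Sho} and \cite[\S2]{BL}). We include a proof.

\begin{lemma}\label{factors}
Assume that $q$ is an odd prime and $4\nmid n$. For each prime $p$ dividing $n$, one of the following holds:
\begin{enumerate}
\item[(a)] $A_i$ is a $q$th power whenever $p_i=p$;
\item[(b)] $q\mid\ord_p n$, and whenever $p_i=p$, we have $X_i\equiv1\pmod p$ and $A_i$ is $p$ times a $q$th power.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that a prime $\ell$ dividing both $A_i$ and $A_j$, with $i<j$, satisfies $\ell=p_i=p_j$. Indeed, $A_j$ divides $X_i-1$, so $A_i\equiv p_i\pmod\ell$ and $\ell=p_i$. The order of $X_j$ modulo $\ell$ then divides $\gcd(p_j,p_i-1)=1$, so $A_j\equiv p_j\pmod \ell$ and $\ell=p_j$.

Consequently $q\mid\ord_\ell A_i$ for all primes $\ell\ne p_i$. If (a) fails, then $q\nmid\ord_pA_i$ for some $i$ with $p_i=p$. Thus $p$ divides $A_i$ and a second factor. By the claim, $p^2\mid n$, so $p$ is odd, and $p$ divides no $A_j$ with $p_j\ne p$. For every $j$ with $p_j=p$, Fermat's little theorem gives $X_j\equiv X_i^p\equiv1\pmod p$, and therefore
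\[
A_j\equiv p+\binom p2(X_j-1)\equiv p\pmod{p^2}.
\]
Each such $A_j$ is thus $p$ times a $q$th power, and $\ord_pn=q\ord_py$.
\end{proof}

\section{Proof of Theorem \ref{runge}}

Runge's method cuts off a power series in $1/z$ after the term of index $K$, and gains one factor $1/z$ from the tail. We shall first make the next $k$ coefficients vanish, and so gain $k+1$ factors. We may assume that $|z|\ge4$. Put
\[
s=pr,\qquad K=(p-1)r,\qquad k=\lfloor 4(p-2)/5\rfloor .
\]
Then
\begin{equation}\label{param}
k+2\le p,\qquad K+k+2\le s,\qquad 5(p-1)\le8(k+1).
\end{equation}
The last inequality is clear for $p=2$, and follows from $k+1\ge(4p-7)/5$ for $p\ge5$.

By hypothesis there are integers $0\le a_i<q$, not all zero, such that
\[
F(t)=\prod_{i=1}^h\left(\frac{1-t^{d_i}}{1-t^{d_{i-1}}}\right)^{a_i}\in\mathbb Z[t]
\]
satisfies $F(1/z)=w^q$ for a positive rational $w$. After scaling the relation, we may take $a_h\in\{0,1\}$. Since $q\ge5$, this gives $\deg F\le(q+p-2)r\le q(K-kr)$. Hence $(z^{K-kr}w)^q$ is an integer, and so
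\begin{equation}\label{wint}
z^{K-kr}w\in\mathbb Z.
\end{equation}
Set $a_0=0$ and $e_i=a_i-a_{i+1}$ for $0\le i<h$. The $e_i$ are not all zero, $|e_i|<q$, and
\begin{equation}\label{wG}
w=(1-z^{-s})^{a_h/q}\,G(1/z),\qquad\text{where}\quad G(t)=\prod_{i=0}^{h-1}(1-t^{d_i})^{e_i/q}.
\end{equation}
All roots here are given by the binomial series. For $|t|<1$, define
\begin{align*}
U(t)&=(1-t^r)^kG(t)=\sum_{j\ge0}u_jt^j,\\
V(t)&=\sum_{j\ge0}v_jt^j,\qquad v_j=u_j\prod_{i=1}^k(j-K-i).
\end{align*}
Thus $v_j=0$ for $K<j\le K+k$.

\begin{lemma}\label{series}
These series have the following properties.
\begin{enumerate}
\item[(i)] $V=QG$ for a polynomial $Q$ with $\deg Q\le kr$ and $q^kQ\in\mathbb Z[t]$.
\item[(ii)] There is a power $D$ of $q$, with $q^{k+\ord_q(k!)}<D\le q^{5K/4}$, such that $Du_K$ is an integer prime to $q$, while $Du_j\in q\mathbb Z$ for $j<K$.
\item[(iii)] If $i\ge0$ and $j<s+i$, then $|v_j|\le2^{k+i}s^{k+2}$.
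\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\theta=t\,d/dt$, we have $V=\prod_{i=1}^k(\theta-K-i)\,U$. Since $d_i\mid r$ for $i<h$,
\[
L=q(1-t^r)\frac{\theta G}{G}=-\sum_{i=0}^{h-1}e_id_it^{d_i}\,\frac{1-t^r}{1-t^{d_i}}
\]
lies in $\mathbb Z[t]$ and has degree at most $r$. For $P\in\mathbb Z[t]$ and integers $b$ and $l\ge1$, the operator $q(\theta-b)$ sends $P\cdot(1-t^r)^lG$ to $P^*\cdot(1-t^r)^{l-1}G$, where
\[
P^*=q(1-t^r)(\theta P-bP)-qlrt^rP+LP\in\mathbb Z[t]
\]
has degree at most $r+\deg P$. Apply this $k$ times, starting from $P=1$.

(ii) Let $d$ be the least $d_i$ for which $e_i\ne0$. Then $U^q=1+g$, where $g=ct^d+\cdots$ lies in $\mathbb Z[[t^d]]$ and $c\equiv-e_i\not\equiv0\pmod q$. In the expansion
\[
U=\sum_{l\ge0}\binom{1/q}{l}g^l,
\]
the binomial coefficient has exact denominator $q^{l+\ord_q(l!)}$, which increases strictly with $l$. As $d\mid r$, the number $M=K/d$ is an integer, and $M\ge p-1>k$. Only the terms with $l<M$ contribute to $u_0,\dots,u_{K-1}$, while $u_K$ receives the one further contribution $\binom{1/q}{M}c^M$. Since $\ord_q(M!)\le M/(q-1)\le K/4$, we may take $D=q^{M+\ord_q(M!)}$.

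(iii) The series $G$ is a product of at most three series whose coefficients lie in $[-1,1]$, so $|u_j|\le2^k(j+1)^2$. Therefore
\[
|v_j|\le2^k(s+i)^{k+2}\le2^ks^{k+2}\exp\bigl(i(k+2)/s\bigr),
\]
and $(k+2)/s\le1/2<\log 2$ by \eqref{param}.
\end{proof}

Now consider
\[
N=Dz^KQ(1/z)\,w-\sum_{j=0}^KDv_jz^{K-j},
\]
and put $\nu=\ord_q(k!)$. By \eqref{wint} and (i), the first term is an integer multiple of $D/q^k$, and hence of $q^{\nu+1}$. By (ii), $Dv_j$ is also a multiple of $q^{\nu+1}$ for $j<K$, because $k!$ divides any product of $k$ consecutive integers. The remaining term $Dv_K=\pm k!\,Du_K$ is an integer not divisible by $q^{\nu+1}$. Hence $N$ is a nonzero integer.

On the other hand, \eqref{wG} and (i) give $Q(1/z)w=(1-z^{-s})^{a_h/q}V(1/z)$, which differs from $V(1/z)$ by at most $|z|^{-s}|V(1/z)|$. Using $s>K+k+1$, the vanishing of $v_j$ for $K<j\le K+k$, and then (iii) with $|z|\ge4$, we find that
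\[
1\le|N|\le\frac{D}{|z|^{k+1}}\sum_{i\ge0}\frac{|v_i|+|v_{K+k+1+i}|}{|z|^{i}}
\le\frac{D\,(2s)^{k+2}}{|z|^{k+1}}.
\]
By \eqref{param}, $D\le q^{5K/4}\le q^{2r(k+1)}$. Taking $(k+1)$th roots gives $|z|\le(2s)^2q^{2r}$, which proves Theorem \ref{runge}.

\section{Proof of Theorem \ref{main}}

Suppose that \eqref{NL} has a solution with $m=\Omega(n)\ge4$, and keep the notation of Section 2. Replacing $y$ by a power of itself, we may assume that $q$ is prime. By Proposition \ref{classical}, $q$ is odd, $3\nmid n$ and $4\nmid n$. So Lemma \ref{factors} applies, $p_1\ne3$, and $p_2\ge5$.

Suppose that $q=3$, so that $n\equiv5\pmod6$. By Lemma \ref{factors}, $A_1\cdots A_i$ is a cube for $i=1$ or $i=3$, and then so is $A_{i+1}\cdots A_m$. These give solutions of \eqref{NL} with $q=3$, with bases $X_i$ and $x$, and with exponents $n'=p_1\cdots p_i\ge5$ and $n/n'\ge5$. By Proposition \ref{classical}, both exponents are $5$ modulo $6$. Then $n\equiv1\pmod6$, a contradiction.

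From now on, $q\ge5$. We shall apply Theorem \ref{runge} to the numbers
\[
B_i=\frac{1-X_{i-1}^{-1}}{1-X_i^{-1}}=A_iX_i^{1-p_i},
\]
noting that $B_i/A_i$ is a power of $x$.

Assume first that every $A_i$ is a $q$th power. Then $B_1$ and $B_2$ lie in the span of $x$ in $\mathbb Q^*/\mathbb Q^{*q}$, so they are dependent. Theorem \ref{runge}, with $h=2$, $z=X_2$, $p=p_1$ and $r=p_2$, gives
\[
|X_3|^r\le|X_2|\le4r^4q^{2r}<(5q^2)^r,
\]
as $4r^4<5^r$ for $r\ge5$. Thus $|X_3|<5q^2<3^q$. But $A_4=1+X_4+\dots+X_4^{p_4-1}$ is an odd $q$th power greater than $1$, so $3^q\le A_4<|X_4|^{p_4}=|X_3|$. This is impossible.

Hence case (b) of Lemma \ref{factors} holds for some prime $p$. Then $\alpha=\ord_pn\ge q\ge5$, and so $p\ge5$. Let $j+1,\dots,j+\alpha$ be the indices $i$ with $p_i=p$. The three numbers $B_{j+1},B_{j+2},B_{j+3}$ lie in the span of $x$ and $p$, so they are dependent. Put $X=X_{j+5}$. Theorem \ref{runge}, with $h=3$, $z=X_{j+3}=X^{p^2}$ and $d_i=p^i$, gives
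\[
|X|^{p^2}\le4p^6q^{2p^2}<(8q^2/5)^{p^2},
\]
as $4p^6<(8/5)^{p^2}$ for $p\ge5$. Therefore
\[
2^{5^{q-5}}\le|X_{j+\alpha}|^{p^{\alpha-5}}=|X|<8q^2/5,
\]
which forces $q=5$ and $|X|<40$. Since $p\mid X-1$, we also have $p<41$.

We finish by working modulo $41$. By Lemma \ref{factors}, there are nonzero integers $y_1,y_2$ with
\[
\frac{X^p-1}{X-1}=py_1^5,\qquad\frac{X^{p^5}-1}{X^p-1}=p^4y_2^5.
\]
Note that $X\not\equiv1\pmod{41}$. If $X^p\equiv1\pmod{41}$, then $X$ has order $p$ modulo $41$, so $p=5$ and $41\mid y_1$. This gives $41^5\le|py_1^5|<|X|^5$, which is false. Hence $X^p\not\equiv1\pmod{41}$. As $p^5\equiv p\pmod{40}$, the second equation now gives $p^4y_2^5\equiv1\pmod{41}$, and so $p\equiv(py_2)^5\pmod{41}$. The nonzero fifth powers modulo $41$ are
\[
1,\ 3,\ 9,\ 14,\ 27,\ 32,\ 38,\ 40,
\]
and none of them is a prime $p\ge5$. This contradiction proves Theorem \ref{main}.

\end{document}
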